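\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bH}{\mathbb H}
\newcommand{\OK}{\mathcal O_K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\ve}{\varepsilon}
\newcommand{\GE}{\Gamma_{\mathrm E}}
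\newcommand{\GHE}{\Gamma_{\mathrm{HE}}}

\begin{document}
\title[Selberg type zeta functions without Eisenstein series]
{Selberg type zeta functions for Hilbert modular surfaces
without Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gon's theorem on the Selberg type zeta functions of the
Hilbert modular group of a real quadratic field of class number one: they continue
meromorphically to the plane, have an explicit divisor and satisfy a functional
equation. The earlier proofs subtract trace formulas of different weights, each of
which rests on the spectral theory of Eisenstein series. We compute the difference
directly, as a Lefschetz number of a Maass operator. On constant terms at the cusp
this operator is an invertible ordinary differential operator, and its inverse
gives the whole contribution of the cusp.
\end{abstract}

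\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The subject of this article is the analytic continuation of the Selberg type zeta
functions of a Hilbert modular surface. Their model is the product
\[
Z_\Gamma(s)=\prod_{p}\prod_{k=0}^\infty\bigl(1-N(p)^{-(s+k)}\bigr)
\qquad(\RE(s)>1)
\]
over the primitive hyperbolic conjugacy classes of a lattice
$\Gamma\subset\mathrm{PSL}(2,\R)$. From his trace formula, Selberg \cite{Sel}
deduced that $Z_\Gamma$ is meromorphic on $\C$, that the eigenvalues of the
Laplacian give rise to zeros, and that the values at $s$ and $1-s$ are related.
Gangolli \cite{Ga} and Gangolli--Warner \cite{GW} treated other spaces of rank one,
and Deitmar \cite{De} treated compact spaces of higher rank. For cocompact
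irreducible lattices in $\mathrm{PSL}(2,\R)^n$ the relevant ``hybrid'' trace
formula goes back to lectures of Selberg; see Kelmer \cite{K1}. Hilbert modular
surfaces, which are noncompact and of rank two, were treated by Gon \cite{G1}.
Independently, Kelmer \cite{K2} proved the hybrid trace formula for all nonuniform
irreducible lattices in $\mathrm{PSL}(2,\R)^n$.

We now state Gon's results. Throughout, $K$ is a real quadratic field of class
number one, with ring of integers $\OK$, discriminant $D$, fundamental unit $\ve>1$
and conjugation $a\mapsto a'$. The group $\Gamma_K=\mathrm{PSL}(2,\OK)$ is embedded
in $G=\mathrm{PSL}(2,\R)^2$ by $\gamma\mapsto(\gamma,\gamma')$, and
$X_K=\Gamma_K\backslash\bH^2$, where $\bH$ is the upper half plane. We call
$\gamma\in\Gamma_K$ hyperbolic-elliptic if it is conjugate in $G$ to
\[
\left(\begin{pmatrix}N(\gamma)^{1/2}&0\\0&N(\gamma)^{-1/2}\end{pmatrix},
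\ r(\omega)\right),\qquad
r(\omega):=\begin{pmatrix}\cos\omega&-\sin\omega\\
\sin\omega&\cos\omega\end{pmatrix},
\]
with $N(\gamma)>1$ and $\omega=\omega(\gamma)\in(0,\pi)$.

\begin{definition}[Selberg type zeta function of weight $(0,m)$]
For even $m\ge2$ put
\[
Z_K(s;m):=\prod_{p}\prod_{k=0}^\infty
\Bigl(1-e^{i(m-2)\omega(p)}N(p)^{-(s+k)}\Bigr)^{-1},
\]
where $p$ ranges over the primitive hyperbolic-elliptic conjugacy classes of
$\Gamma_K$.
\end{definition}

Let $V_m$ be the space of square-integrable automorphic forms of weight $(0,m)$
that are killed by the weight lowering operator $\Lambda_m$ in the second variable
(see \S\ref{ss:maass}). Let $\lambda_j(m)=\frac14+\rho_j(m)^2$ be the eigenvalues
on $V_m$ of the Laplacian $\Delta_0^{(1)}$ in the first variable, repeated according
to multiplicity.

\begin{theorem}[Theorem \ref{th:divisor}]\label{th:A}
The product $Z_K(s;m)$ converges absolutely for $\RE(s)>1$ and continues
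meromorphically to $\C$. Apart from explicit trivial zeros and poles, its divisor
is as follows.
\begin{enumerate}
\item For $m\ge4$, each $j$ contributes simple zeros at $\frac12\pm i\rho_j(m)$
and simple poles at $\frac12\pm i\rho_j(m-2)$.
\item For $m=2$, each $j$ contributes double zeros at $\frac12\pm i\rho_j(2)$,
and there is a double pole at $s=1$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Theorem \ref{th:fe}]\label{th:B}
With the explicit factors of Definition \ref{def:hat}, the function
\[
\hat Z_K(s;m)=Z_K(s;m)\,Z_{\mathrm{id}}(s)\,Z_{\mathrm{ell}}(s;m)\,
Z_{\mathrm{cusp}}(s;m)
\]
is invariant under $s\mapsto1-s$.
\end{theorem}

\begin{theorem}[Theorem \ref{th:weyl}]\label{th:C}
As $T\to\infty$,
\[
\#\{j\mid\lambda_j(m)\le T\}\sim(m-1)\frac{\vol(X_K)}{16\pi^2}\,T .
\]
\end{theorem}

These are Theorems 5.3, 5.4, 6.5, 6.6 and 6.11 of \cite{G1}. They follow from a
trace formula on $V_m$ (Theorem \ref{th:tf} below), and the difficulty lies in
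proving that formula. In \cite{G1} it is obtained by establishing the full Selberg
trace formula in the weights $(0,m)$ and $(0,m-2)$ and subtracting. This requires
the continuation of a family of Eisenstein series, the spectral decomposition of
$L^2$, the Maass--Selberg relation, and the logarithmically weighted orbital
integrals of the parabolic and hyperbolic elements that fix a cusp. Kelmer
\cite{K2} shortens the calculation, notably by restricting the support of the test
function so that the weighted hyperbolic integrals vanish. His proof still uses the
theory of Eisenstein series from \cite{E} and the weighted parabolic integrals.

Our proof uses none of these, and it treats all even $m\ge2$ alike. It rests on two
observations.
\begin{enumerate}
\item The two derivatives $\partial\Psi$ and $\bar\partial\Psi$ of one explicit
function $\Psi$ on $\C$ give point-pair invariants of weights $m$ and $m-2$ that
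are intertwined by $\Lambda_m$. The orbital integrals of their difference are
evaluated by the fundamental theorem of calculus.
\item On constant terms at the cusp, $\Lambda_m$ is the invertible operator
$\frac{m-1}2-\frac{\partial}{\partial u_2}$. Its inverse lets us truncate constant
terms in a way that commutes exactly with $\Lambda_m$. The truncated operators are
of trace class, and their traces cancel outside the kernel and cokernel of
$\Lambda_m$. So we never need to describe the rest of the spectrum.
\end{enumerate}

The cancellation in (2) is the principle behind the Lefschetz formula of Atiyah and
Bott \cite{AB}. The difference in (1) is a pseudo-coefficient of a discrete series
representation, a familiar tool in the trace formula (cf.\ \cite{DL,De}). We also
use Kelmer's restriction of the support. For $L^2$-index theorems on noncompact
locally symmetric spaces, see Barbasch--Moscovici \cite{BM} and M\"uller \cite{Mu},
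who use the trace formula, and Stern \cite{St}, who uses heat kernel methods.

Section 2 lists the classical facts that we use and states the trace formula.
Section 3 proves it. Sections 4 and 5 deduce the three theorems by Selberg's
method, along the lines of \cite{G1}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A trace formula for Hilbert modular surfaces}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The Hilbert modular group and its cusp}

For the following facts see \cite[Chapters I and IV]{Ge}. We write $z_j=x_j+iy_j$,
and $d\mu$ denotes $y^{-2}dx\,dy$ on $\bH$ or the product measure on $\bH^2$.

The group $\Gamma_K$ is discrete in $G$, and both projections to
$\mathrm{PSL}(2,\R)$ are injective with dense image. The surface $X_K$ has finitely
many elliptic fixed points. Their isotropy groups are cyclic, with generators
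\[
R_j\sim\bigl(r(\pi/\nu_j),\,r(t_j\pi/\nu_j)\bigr),\qquad (t_j,\nu_j)=1
\qquad(1\le j\le N).
\]
The volume and the Euler characteristic $E(X_K)\in\Z$ are
\begin{equation}\label{eq:vol}
\vol(X_K)=8\pi^2\zeta_K(-1),\qquad
E(X_K)=2\zeta_K(-1)+\sum_{j=1}^N\frac{\nu_j-1}{\nu_j}.
\end{equation}

The set $\GE$ of elliptic conjugacy classes is represented by the $R_j^n$ with
$1\le n<\nu_j$, and the centralizer of $R_j^n$ is $\langle R_j\rangle$. The
centralizer of a hyperbolic-elliptic element is a discrete subgroup of
$\R\times S^1$ that injects into $\R$, so it is infinite cyclic. Hence the set
$\GHE$ of hyperbolic-elliptic classes is represented by the $p^n$ with $p$ primitive
and $n\ge1$. For $\gamma\in\GE$ too we define $\omega(\gamma)\in(0,\pi)$ by
$\gamma'\sim r(\omega(\gamma))$.

We regard $\OK$ as a lattice of covolume $\sqrt D$ in $\R^2$ and put
\[
\ell:=2\log\ve .
\]
The upper triangular subgroup $\Gamma_\infty\subset\Gamma_K$ is generated by the
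translations by $\OK$ and by $(z_1,z_2)\mapsto(e^{\ell}z_1,e^{-\ell}z_2)$. We call
$y_1y_2$ the \emph{height} of $z$. If $z$ and $\gamma z$ both have height $>1$, then
$\gamma\in\Gamma_\infty$. Thus $\Gamma_\infty\backslash\{y_1y_2>Y\}$ embeds in $X_K$
for $Y\ge1$. Since the class number is one, its complement is compact, and the fixed
point of every parabolic element is equivalent to $\infty$.

\begin{lemma}\label{lem:poisson}
Uniformly for $y_1y_2\ge1$, for $c\in\R^2$ and for $F$ in a bounded subset of
$C_c^\infty(\R^2)$,
\[
\sum_{b\in\OK}F\Bigl(\frac{b+c_1}{y_1},\frac{b'+c_2}{y_2}\Bigr)
=\frac{y_1y_2}{\sqrt D}\int_{\R^2}F+O(1).
\]
\end{lemma}

\begin{proof}
After replacing $b$ by $\ve^{2n}b$ we may assume $y_1\asymp y_2$. Apply Poisson
summation. The nonzero vectors $v$ of the dual lattice contribute
$\ll y_1y_2\sum_v(\sqrt{y_1y_2}\,|v|)^{-3}\ll1$.
\end{proof}

\subsection{Maass operators}\label{ss:maass}

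Put $j_\gamma(z)=(cz+d)/|cz+d|$ for
$\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. For $q\in2\Z$
let $\cH_q$ be the Hilbert space of functions on $\bH^2$ with
\[
f(\gamma z_1,\gamma'z_2)=j_{\gamma'}(z_2)^qf(z_1,z_2)\quad(\gamma\in\Gamma_K),
\qquad\int_{X_K}|f|^2d\mu<\infty .
\]
Let $\cH_q^c$ be the subspace of smooth functions with compact support on $X_K$.
The Maass operators
\[
\Lambda_q=2iy_2\frac{\partial}{\partial\bar z_2}+\frac q2
\colon\cH_q^c\to\cH^c_{q-2},\qquad
K_{q-2}=2iy_2\frac{\partial}{\partial z_2}+\frac{q-2}2
\colon\cH^c_{q-2}\to\cH^c_{q}
\]
are formal adjoints of each other. With
$\Delta_q^{(j)}=-y_j^2(\partial_{x_j}^2+\partial_{y_j}^2)+iqy_j\partial_{x_j}$ we
have
\begin{equation}\label{eq:maass}
K_{q-2}\Lambda_q=\Delta^{(2)}_q-\frac q2\Bigl(1-\frac q2\Bigr),\qquad
\Lambda_{q+2}K_q=K_{q-2}\Lambda_q+q .
\end{equation}

On a complete Riemannian manifold, every power of a symmetric first order
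differential operator with bounded principal symbol is essentially self-adjoint on
$C_c^\infty$ (Chernoff \cite{Ch}). Apply this to
$\left(\begin{smallmatrix}0&K_{q-2}\\ \Lambda_q&0\end{smallmatrix}\right)$, and to
its analogue in $z_1$, on a smooth finite Galois cover of $X_K$. It shows that the
closure of each of $\Lambda_q$, $K_q$, $\Delta_q^{(2)}$, $\Delta_0^{(1)}$ is the
operator defined in the sense of distributions, and that $\Lambda_q^*=K_{q-2}$.
We use the same letters for the closures. For even $m\ge2$ put
\[
V_m:=\Ker\Lambda_m
=\bigl\{f\in\cH_m\bigm|\Delta_m^{(2)}f=\tfrac m2(1-\tfrac m2)f\bigr\}.
\]
The equation $\Lambda_mf=0$ says that $y_2^{-m/2}f$ is holomorphic in $z_2$.

\begin{lemma}\label{lem:coker}
$\Ker\Lambda_m^*$ is zero for $m\ge4$, and consists of the constants for $m=2$.
\end{lemma}

\begin{proof}
By \eqref{eq:maass}, $\|K_{m-2}f\|^2=\|\Lambda_{m-2}f\|^2+(m-2)\|f\|^2$. This
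settles $m\ge4$. If $K_0f=0$, then also $\Lambda_0f=0$, so $f$ depends on $z_1$
only. It is invariant under a dense subgroup of $\mathrm{PSL}(2,\R)$, hence
constant.
\end{proof}

\subsection{The Selberg transform in weight zero}

We need the following classical formulas on a single copy of $\bH$
\cite[\S1.8 and Chapter 10]{Iw}. Smooth compactly supported point-pair invariants
$k(z,w)$ correspond bijectively to even functions $g\in C_c^\infty(\R)$ by
\begin{equation}\label{eq:g}
g(u)=e^{-u/2}\int_\R k(i,x+ie^u)\,dx .
\end{equation}
Put $h(r)=\int_\R g(u)e^{iru}du$. The operators $T_g$ with kernels $k$ commute with
each other, and $T_g$ multiplies Laplace eigenfunctions of eigenvalue $\frac14+r^2$
by $h(r)$. Moreover,
\begin{equation}\label{eq:id}
4\pi\,k(z,z)=\int_\R rh(r)\tanh(\pi r)\,dr
=-\int_\R\frac{g'(u)}{\sinh(u/2)}\,du .
\end{equation}
For $\gamma=p^n\in\GHE$ we have
\begin{equation}\label{eq:hyp}
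O_\gamma(g):=\int_{1\le y<N(p)}k(z,N(\gamma)z)\,d\mu(z)
=\frac{\log N(p)}{N(\gamma)^{1/2}-N(\gamma)^{-1/2}}\,g(\log N(\gamma)),
\end{equation}
and for $\gamma=R_j^n\in\GE$, with $\theta=\pi n/\nu_j$, we have
\begin{equation}\label{eq:ell}
O_\gamma(g):=\frac1{\nu_j}\int_\bH k(z,r(\theta)z)\,d\mu(z)
=\frac1{\nu_j}\int_0^\infty\frac{g(u)\cosh(u/2)}{\cosh u-\cos2\theta}\,du .
\end{equation}
We let $T_g$ act on $\cH_q$ through the variable $z_1$. It is bounded and preserves
$V_m$.

\subsection{The trace formula on the kernel of the Maass operator}

\begin{theorem}[cf.\ {\cite[Theorem 4.1]{G1}, \cite[Theorem 1]{K2}}]\label{th:tf}
Let $m\ge2$ be even. The space $V_m$ has an orthonormal basis of eigenfunctions of
$\Delta_0^{(1)}$, with eigenvalues $\lambda_j(m)=\frac14+\rho_j(m)^2>0$. For every
even $g\in C_c^\infty(\R)$,
\begin{equation}\label{eq:tf}
\begin{split}
\sum_jh(\rho_j(m))-\delta_{m,2}\,h\Bigl(\frac i2\Bigr)
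={}&\frac{m-1}2\,\zeta_K(-1)\int_\R rh(r)\tanh(\pi r)\,dr\\
&-\sum_{\gamma\in\GE\cup\GHE}
\frac{\sin((m-1)\omega(\gamma))}{2\sin\omega(\gamma)}\,O_\gamma(g)\\
&-\frac\ell2\sum_{n\in\Z}g(n\ell)\,\ve^{-(m-1)|n|}.
\end{split}
\end{equation}
The series on the left converges absolutely. The sums on the right have finitely
many nonzero terms.
\end{theorem}

In particular $V_m$ lies in the discrete spectrum, so it is the space called
$\Ker(\Lambda_m^{(2)})$ in \cite{G1}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the trace formula}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix $m$ and $g$, and write $\Lambda=\Lambda_m$ and $m_0=(m-1)/2$. In this section
$q$ is $m$ or $m-2$. We use a parameter $\delta\in(0,\frac12)$, which will tend to
$0$ at the end.

\subsection{A pair of point-pair invariants}

For $z,w\in\bH$ put
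\[
\xi(z,w):=\frac{z-\bar w}{2i\sqrt{\IM z\,\IM w}} .
\]
Then $|\xi|=\cosh(d(z,w)/2)$, where $d$ is the hyperbolic distance, and
$\xi(\gamma z,\gamma w)=j_\gamma(z)^{-1}j_\gamma(w)\xi(z,w)$. Fix
$\eta_0\in C_c^\infty((-1,1))$ with $\eta_0(0)=1$, put
$\eta(t)=\eta_0((t-1)/\delta^2)$, and define functions of $\xi\in\C^\times$ by
\begin{equation}\label{eq:Psi}
\Psi(\xi):=\eta(|\xi|^2)\,\xi^{1-m},\qquad
\phi_m:=-\frac1{4\pi}\frac{\partial\Psi}{\partial\xi},\qquad
\phi_{m-2}:=-\frac1{4\pi}\frac{\partial\Psi}{\partial\bar\xi}.
\end{equation}
Since $\phi_q(e^{i\theta}\xi)=e^{-iq\theta}\phi_q(\xi)$, the kernel
$\phi_q(\xi(z,w))$ is a point-pair invariant of weight $q$. So
\[
A_qf(z):=\int_{\bH^2}k(z_1,w_1)\,\phi_q(\xi(z_2,w_2))\,f(w)\,d\mu(w)
\]
is a bounded operator on $\cH_q$ that preserves $\cH_q^c$. The difference of the two
functions is a derivative in the direction $v=\IM\xi$:
\begin{equation}\label{eq:phi}
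\phi:=\phi_m-\phi_{m-2}=\frac i{4\pi}\frac{\partial\Psi}{\partial v}.
\end{equation}
Therefore the analogue of \eqref{eq:g},
\begin{equation}\label{eq:kappa}
\kappa(u):=e^{-u/2}\int_\R\phi_q(\xi(i,x+ie^u))\,dx
=2\int_\R\phi_q\Bigl(\cosh\frac u2+iv\Bigr)dv,
\end{equation}
is the same for both values of $q$. The last integrand is $O(\delta^{-2})$ and
vanishes unless $\sinh^2(u/2)+v^2<\delta^2$. Thus $\kappa$ is smooth, even,
supported in $[-2\delta,2\delta]$ and $O(\delta^{-1})$.

\begin{lemma}\label{lem:pair}
\begin{enumerate}
\item $\Lambda A_m=A_{m-2}\Lambda$ on $\cH_m^c$.
\item $A_m=T_g$ on $V_m$, and $\int_\R\kappa(u)e^{\pm m_0u}\,du=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only the second variable matters, so let $z,w\in\bH$.

(1) Put $L_z=2i\IM(z)\,\partial/\partial\bar z$ and
$\sigma=(z-w)/(2i\sqrt{\IM z\,\IM w})$. Differentiation gives
\[
L_z\xi=\tfrac12\xi,\qquad L_z\bar\xi=-\tfrac12\bar\xi-\sigma,\qquad
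L_w\xi=-\tfrac12\xi+\sigma,\qquad L_w\bar\xi=\tfrac12\bar\xi .
\]
As $(\xi\partial_\xi-\bar\xi\partial_{\bar\xi})\phi_q=-q\phi_q$, it follows that
\[
\Bigl(L_z+\frac m2\Bigr)\phi_m(\xi)=-\sigma\,\partial_{\bar\xi}\phi_m,\qquad
\Bigl(-L_w+\frac m2-1\Bigr)\phi_{m-2}(\xi)=-\sigma\,\partial_\xi\phi_{m-2}.
\]
The right sides agree by \eqref{eq:Psi}. This proves (1), because $-L+\frac m2-1$ is
the transpose of $\Lambda=L+\frac m2$ with respect to $d\mu$.

(2) With $t=|\xi|^2$ we have
$\phi_m=-\frac1{4\pi}\bar\xi^{\,m}\,(t^{1-m}\eta(t))'$. If $f$ is a function on
$\bH$ with $\Lambda f=0$, then $\overline{\xi(z,w)}^{\,m}f(w)$ is holomorphic in
$w$. Its mean over each hyperbolic circle about $z$ is therefore $f(z)$. The disc
$|\xi|^2\le t$ has area $4\pi(t-1)$, so
\[
\int_\bH\phi_m(\xi(z,w))f(w)\,d\mu(w)
=-f(z)\int_1^\infty(t^{1-m}\eta(t))'\,dt=f(z).
\]
This is the first assertion. For the second take $f=y^{m/2}$ and $z=i$.
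\end{proof}

\subsection{Truncation at the cusp}

Put $u_j=\log y_j$ and consider the half cylinder
\[
M:=\{u\in\R^2\mid u_1+u_2>0\}/\Z(\ell,-\ell)
\]
with Lebesgue measure. Define $C\colon\cH_q\to L^2(M)$ and
$\iota\colon L^2(M)\to\cH_q$ by
\[
Cf(u):=\frac{(y_1y_2)^{-1/2}}{\sqrt D}\int_{\R^2/\OK}f(x+iy)\,dx,\qquad
\iota\varphi(z):=(y_1y_2)^{1/2}\varphi(u)\quad(y_1y_2>1),
\]
where $\iota\varphi$ is zero on the rest of $X_K$. Both maps are bounded and
$C\iota=1$. On smooth compactly supported functions,
\[
C\Lambda=(m_0-\partial_{u_2})C,\qquad\Lambda\iota=\iota(m_0-\partial_{u_2}).
\]
On smooth functions that vanish for large $u_1+u_2$, the operator
$m_0-\partial_{u_2}$ has the two-sided inverse
\[
J\varphi(u):=\int_0^\infty e^{-m_0t}\varphi(u_1,u_2+t)\,dt .
\]
Since $m_0>0$, this inverse is bounded on $L^2(M)$.

Choose $U\ge2$ with $\supp g\subset[2-U,U-2]$. Let $\chi$ be a smooth function of
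$u_1+u_2$ that is $0$ for $u_1+u_2\le U$ and $1$ for $u_1+u_2\ge U+1$. Put
\[
\tau:=1-\iota\chi C,\qquad H:=\iota\chi JC\colon\cH_{m-2}\to\cH_m .
\]
The operator $H$ is bounded and maps $\cH_{m-2}^c$ into $\cH_m^c$. The identities
above give
\begin{equation}\label{eq:homotopy}
1-H\Lambda=\tau\quad\text{on }\cH_m^c,\qquad
1-\Lambda H=\tau+\iota\chi'JC\quad\text{on }\cH_{m-2}^c .
\end{equation}
We use these two operators to truncate $A_m$ and $A_{m-2}$:
\[
S_m:=\tau A_m,\qquad S_{m-2}:=(\tau+\iota\chi'JC)A_{m-2}.
\]
Since $\Lambda(1-H\Lambda)=(1-\Lambda H)\Lambda$, Lemma \ref{lem:pair} gives
$\Lambda S_m=S_{m-2}\Lambda$ on $\cH_m^c$. Passing to the closure, we obtain
\begin{equation}\label{eq:chain}
S_{m-2}\Lambda\subset\Lambda S_m .
\end{equation}

Let $W$ be convolution with $g(u_1)\kappa(u_2)$, where functions on $M$ are lifted
to $\R^2$ and extended by zero. By \eqref{eq:g} and \eqref{eq:kappa}, $CA_qf=WCf$
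where $u_1+u_2\ge U$. Hence
\begin{equation}\label{eq:split}
\tau A_q=A_q-\iota\chi WC,\qquad
S_{m-2}=\tau A_{m-2}+\iota BC,\quad\text{where }B:=\chi'JW .
\end{equation}

The first half of the next proof is the usual argument for the compactness of
convolution operators on cusp forms \cite{GGP}.

\begin{lemma}\label{lem:traceclass}
The operator $\tau A_q$ is of trace class. Its kernel is bounded and continuous,
and its trace is the integral of the kernel over the diagonal.
\end{lemma}

\begin{proof}
Identify $\cH_q$ with the functions of right $\mathrm{SO}(2)^2$-type $(0,q)$ in
$L^2(\Gamma_K\backslash G)$. Extended by zero on the other types, $A_q$ is a
convolution operator $\cR(F)$ with $F\in C_c^\infty(G)$. Its kernel is
$\mathcal K(x,w)=\sum_{\gamma}F(x^{-1}\gamma w)$, for $x,w\in G$. The operator
$\tau$ also extends: it subtracts from $f(x)$ the mean of $\chi(x)f(n(c)x)$ over
the translations $n(c)$, $c\in\R^2/\OK$. We prove the assertions for $\tau\cR(F)$,
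for all $F\in C_c^\infty(G)$ and all $U\ge2$.

The kernel of $\tau\cR(F)$ is continuous, and it is bounded while $x$ stays in a
compact set. Let $x$ lie over a point $z$ of large height. Then the kernel is
$\mathcal K(x,w)$ minus the mean of $\mathcal K(n(c)x,w)$. All these values vanish
unless $w$ can be chosen of height $>1$, and then only $\gamma\in\Gamma_\infty$
contribute. Only boundedly many cosets $n(\OK)\gamma$ contribute, because both
imaginary parts of $\gamma w$ must be comparable to those of $z$. Each coset gives
a sum as in Lemma \ref{lem:poisson}, for a function $v\mapsto F(x'n(v)x'')$ with
$x',x''$ in a fixed compact set. The main term in that lemma is the mean of the sum
over $c$. So the kernel is bounded, and $\tau\cR(F)$ is a Hilbert--Schmidt operator.

By the theorem of Dixmier and Malliavin \cite{DM}, every $F\in C_c^\infty(G)$ is a
finite sum of convolutions $F_1*F_2$ with $F_1,F_2\in C_c^\infty(G)$. Define
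$\tilde\tau$ like $\tau$, with a much larger $U$. Functions in the image of
$\cR(F_1)(1-\tilde\tau)$ are supported where $\chi=1$ and are invariant there under
all $n(c)$. So $\tau$ kills them, and
\[
\tau\cR(F_1*F_2)=\tau\cR(F_1)\cdot\tilde\tau\cR(F_2).
\]
This is a product of two operators with bounded continuous kernels on a space of
finite measure. Such a product has all the stated properties.
\end{proof}

\subsection{Contribution of the cusp}

\begin{proposition}\label{prop:cusp}
The operator $\iota BC$ is of trace class, and as $\delta\to0$,
\[
\Tr(\iota BC)=\frac\ell2\sum_{n\in\Z}g(n\ell)\,\ve^{-(m-1)|n|}+O(\delta).
\]
\end{proposition}

\begin{proof}
The operator $B$ has the kernel
\[
\chi'(u_1+u_2)\sum_{n\in\Z}g(u_1-v_1+n\ell)\,\tilde\kappa(u_2-v_2-n\ell),\qquad
\tilde\kappa(x):=\int_0^\infty e^{-m_0t}\kappa(x+t)\,dt .
\]
By Lemma \ref{lem:pair}(2), $\tilde\kappa(x)=e^{m_0x}$ for $x\le-2\delta$. Also
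$\tilde\kappa(x)=0$ for $x\ge2\delta$, and since $\kappa$ is even,
\[
\tilde\kappa(0)=\frac12-\int_0^\infty\sinh(m_0t)\kappa(t)\,dt=\frac12+O(\delta).
\]
The kernel is smooth, has compact support in $u$, vanishes for $v_1+v_2\le1$, and
decays exponentially with all its derivatives as $v_1+v_2\to\infty$. It is thus a
Schwartz kernel on a flat cylinder. So $B$ is of trace class, and its trace is the
integral over the diagonal. As $\int_M\chi'(u_1+u_2)\,du=\ell$ and $C\iota=1$,
\[
\Tr(\iota BC)=\Tr B=\ell\sum_{n\in\Z}g(n\ell)\tilde\kappa(-n\ell)
=\frac\ell2g(0)+\ell\sum_{n\ge1}g(n\ell)e^{-m_0n\ell}+O(\delta).
\]
Finally, $e^{m_0\ell}=\ve^{m-1}$.
\end{proof}

\subsection{Contribution of the conjugacy classes}

\begin{proposition}\label{prop:geom}
Only finitely many $O_\gamma(g)$ are nonzero. As $\delta\to0$, the difference
$\Tr(\tau A_m)-\Tr(\tau A_{m-2})$ equals the first two terms on the right of
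\eqref{eq:tf}, up to $O(\delta)$.
\end{proposition}

\begin{proof}
For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)
\in\mathrm{SL}(2,\R)$ and $z=x+iy\in\bH$ put
\begin{equation}\label{eq:xigamma}
\xi_\gamma(z):=j_\gamma(z)^{-1}\xi(z,\gamma z)
=\frac{a+d}2-i\,\frac{c|z|^2+(d-a)x-b}{2y}.
\end{equation}
Then $\xi_\gamma(\sigma z)=\xi_{\sigma^{-1}\gamma\sigma}(z)$ for
$\sigma\in\mathrm{SL}(2,\R)$. The kernel of the term $\iota\chi WC$ in
\eqref{eq:split} does not depend on $q$. So Lemma \ref{lem:traceclass} gives
\[
\Tr(\tau A_m)-\Tr(\tau A_{m-2})
=\int_{X_K}\sum_{\gamma\in\Gamma_K}\Phi_\gamma\,d\mu,\qquad
\Phi_\gamma(z):=k(z_1,\gamma z_1)\,\phi(\xi_{\gamma'}(z_2)).
\]

Suppose that $\Phi_\gamma\not\equiv0$. By \eqref{eq:xigamma}, $|\tr\gamma|$ is
bounded in terms of $g$, and $|\tr\gamma'|\le2\sqrt{1+\delta^2}$. Since $\OK$ is
discrete in $\R^2$, this forces $|\tr\gamma'|\le2$ once $\delta$ is small. Then
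$\gamma$ is the identity, elliptic, hyperbolic-elliptic or parabolic.

\smallskip\noindent
$\bullet$ Identity term. By \eqref{eq:phi}, $\phi(1)=(m-1)/4\pi$. Together with
\eqref{eq:vol} and \eqref{eq:id}, this gives the first term of \eqref{eq:tf}.

\smallskip\noindent
$\bullet$ Elliptic and hyperbolic-elliptic terms. These $\gamma$ do not lie in
$\Gamma_\infty$, so $\Phi_\gamma$ vanishes above a height independent of $\gamma$.
By discreteness, only finitely many of them contribute on the remaining compact
part of a fundamental domain. We may therefore unfold. This gives one integral of
$\Phi_\gamma$ for each conjugacy class, taken over $\bH^2$ modulo the centralizer,
and only finitely many are nonzero. Conjugate $\gamma$ to its normal form. For
$\gamma=p^n$ integrate over $\{1\le y_1<N(p)\}\times\bH$, and for $\gamma=R_j^n$
take $1/\nu_j$ times the integral over $\bH^2$. In both cases the result is
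$O_\gamma(g)\int_\bH\phi(\xi_{r(\omega)}(z))\,d\mu(z)$, where
$\omega=\omega(\gamma)$.

With $t=\cosh d(z,i)$ we have $\xi_{r(\omega)}(z)=\cos\omega-it\sin\omega$, and the
area element is $2\pi\,dt$. By \eqref{eq:phi},
\[
\int_\bH\phi(\xi_{r(\omega)}(z))\,d\mu(z)
=\frac i2\int_1^\infty\frac{\partial\Psi}{\partial v}(\cos\omega-it\sin\omega)\,dt
=\frac{i\,\Psi(e^{-i\omega})}{2\sin\omega}
=\frac{ie^{i(m-1)\omega}}{2\sin\omega}.
\]
This is nonzero, which proves the finiteness assertion. Inversion of $\gamma$
preserves $O_\gamma(g)$ and replaces $\omega$ by $\pi-\omega$, which conjugates the
last expression. So we may replace that expression by its real part, and we obtain
the second term of \eqref{eq:tf}.

\smallskip\noindent
$\bullet$ Parabolic terms. Fix representatives $\sigma$ for
$\Gamma_\infty\backslash\Gamma_K$. Each parabolic element is uniquely of the form
$\sigma^{-1}\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)\sigma$ with
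$0\ne b\in\OK$. So the sum of these terms is $\sum_\sigma P(\sigma z)$, where
\[
P(z):=\sum_{0\ne b\in\OK}k\Bigl(i,i+\frac b{y_1}\Bigr)\,
\phi\Bigl(1+\frac{ib'}{2y_2}\Bigr).
\]
The function $P$ vanishes at small height because $|bb'|\ge1$. It is bounded by
Lemma \ref{lem:poisson}, because $\int\phi(1+iv)\,dv=0$. Hence the contribution is
the absolutely convergent integral of $P$ over $\Gamma_\infty\backslash\bH^2$.

By the symmetry $b\mapsto-b$ we may replace $\phi(1+ix/2)$ by its even part. By
\eqref{eq:phi} this is $(xQ(x))'$, where
\[
Q(x):=\frac i{4\pi}\,\eta\Bigl(1+\frac{x^2}4\Bigr)\,
\frac{(1+ix/2)^{1-m}-(1-ix/2)^{1-m}}{x}.
\]
The function $Q$ is smooth, supported in $[-2\delta,2\delta]$, and bounded
independently of $\delta$. Since
$y^{-2}(xQ)'(b'/y)=-\partial_y\bigl(y^{-1}Q(b'/y)\bigr)$, Lemma \ref{lem:poisson}
gives
\[
\int_0^\infty P\,\frac{dy_2}{y_2^2}
=-\lim_{y_2\to\infty}\frac1{y_2}\sum_{b\ne0}
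k\Bigl(i,i+\frac b{y_1}\Bigr)Q\Bigl(\frac{b'}{y_2}\Bigr)
=-\frac{y_1}{\sqrt D}\,g(0)\int_\R Q .
\]
Integrating over $x\in\R^2/\OK$ and $1\le y_1<e^\ell$, we find that the parabolic
terms contribute $-\ell g(0)\int_\R Q=O(\delta)$.
\end{proof}

\subsection{Cancellation on the spectral side}

\begin{lemma}\label{lem:lefschetz}
Let $\Lambda$ be a closed, densely defined operator between Hilbert spaces, and let
$S,S'$ be trace class operators with $S'\Lambda\subset\Lambda S$. Let $\Pi,\Pi'$ be
the orthogonal projections onto $\Ker\Lambda$ and $\Ker\Lambda^*$. Then
\[
\Tr S-\Tr S'=\Tr(\Pi S\Pi)-\Tr(\Pi'S'\Pi').
\]
\end{lemma}

\begin{proof}
Let $\Pi_n$ and $\Pi_n'$ be the spectral projections of $\Lambda^*\Lambda$ and
$\Lambda\Lambda^*$ for the interval $[1/n,n]$. By the polar decomposition,
$\Pi_n'\Lambda\subset\Lambda\Pi_n$, and $\Lambda$ is a bounded isomorphism from the
range of $\Pi_n$ onto that of $\Pi_n'$. It conjugates $\Pi_nS\Pi_n$ into
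$\Pi_n'S'\Pi_n'$, so these operators have the same trace. Now let $n\to\infty$.
Since $\Pi_n\to1-\Pi$ and $\Pi_n'\to1-\Pi'$ strongly, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:tf}]
By Lemma \ref{lem:traceclass}, Proposition \ref{prop:cusp} and \eqref{eq:chain}, we
may apply Lemma \ref{lem:lefschetz} to $S_m$ and $S_{m-2}$.

The first identity in \eqref{eq:homotopy} extends to the domain of $\Lambda$, so
$\tau=1$ on $V_m$. Hence $S_m=T_g$ on $V_m$, and $T_g|_{V_m}$ is of trace class.
As $\Pi'\Lambda=0$, the second identity gives $\Pi'S_{m-2}=\Pi'A_{m-2}$. For $m=2$
we have $A_01=h(i/2)\int\kappa(u)e^{-u/2}du=h(i/2)$. By Lemma \ref{lem:coker} and
\eqref{eq:split}, therefore,
\[
\Tr(T_g|_{V_m})-\delta_{m,2}\,h(i/2)
=\Tr(\tau A_m)-\Tr(\tau A_{m-2})-\Tr(\iota BC).
\]
The left side does not depend on $\delta$. By Propositions \ref{prop:cusp} and
\ref{prop:geom}, the right side tends to the right side of \eqref{eq:tf} as
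$\delta\to0$.

It remains to diagonalize. The operators $T_g|_{V_m}$ with $g$ real are compact and
self-adjoint, they commute, and they include an approximate identity. So $V_m$ has
an orthonormal basis of joint eigenvectors $f$, each of which satisfies
$f=T_gf=A_mf$ for some real $g$. Then $f$ is smooth, and
$\Delta_0^{(1)}f=T_{g/4-g''}f=\lambda f$ for some $\lambda$. We have
$\lambda=\|y_1\partial_{x_1}f\|^2+\|y_1\partial_{y_1}f\|^2\ge0$. If $\lambda=0$,
then $f$ depends on $z_2$ only. It then transforms with weight $m\ne0$ under a dense
subgroup of $\mathrm{PSL}(2,\R)$, hence under all rotations about any point. This
forces $f=0$, so $\lambda>0$. Computing the trace in this basis gives the absolutely
convergent series $\sum_jh(\rho_j(m))$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Selberg type zeta functions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

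\subsection{Admissible test functions}

\begin{lemma}\label{lem:test}
\begin{enumerate}
\item $\#\{j\mid\lambda_j(m)\le T\}=O(T)$ for $T\ge1$.
\item The product $Z_K(s;m)$ converges absolutely for $\RE(s)>1$.
\item Formula \eqref{eq:tf} holds, with absolute convergence, for every even $g$
whose weak derivatives satisfy
\[
\|g\|:=\sum_{n=0}^3\int_\R e^{|u|/2}|g^{(n)}(u)|\,du<\infty .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take a smooth even function of integral $1$ that is positive on $(-1,1)$ and zero
elsewhere, and let $g_0$ be its convolution square. Then $g_0\ge0$, and $g_0>0$ on
$[-1,1]$. Its transform $h_0$ is nonnegative on $\R\cup i\R$ and at least
$\cos^21$ on $[-1,1]\cup i\R$.

For $g(u)=\sqrt Tg_0(\sqrt Tu)$ we have $h(r)=h_0(r/\sqrt T)$, and the right side of
\eqref{eq:tf} is $O(T)$. This proves (1).

Next take $m=2$ and $g(u)=g_0(u-t)+g_0(u+t)$ with $t\ge0$, so that
$h(r)=2\cos(tr)h_0(r)$. The left side of \eqref{eq:tf} is $O(e^{t/2})$. The
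identity, elliptic and cusp terms are $O(1)$. The remaining terms all have the same
sign, so
\begin{equation}\label{eq:count}
\sum_{\substack{\gamma=p^n\in\GHE\\|\log N(\gamma)-t|\le1}}
\frac{\log N(p)}{N(\gamma)^{1/2}-N(\gamma)^{-1/2}}=O(e^{t/2}).
\end{equation}
Hence there are $O(X)$ classes $p$ with $N(p)\le X$, which proves (2).

For general $g$ we have $h(r)\ll\|g\|(1+|r|)^{-3}$ on $|\IM r|\le\frac12$, and
$\sum_{n\ge0}e^{n/2}\sup_{[n,n+1]}|g|\ll\|g\|$. Also
$|\sin((m-1)\omega)/\sin\omega|\le m-1$. By (1) and \eqref{eq:count}, every term of
\eqref{eq:tf} is continuous for the norm $\|g\|$. Smooth compactly supported
functions are dense for this norm, and (3) follows.
\end{proof}

\subsection{The functional equation}

For $0\le l<\nu_j$, let $\alpha_l(m,j)$ and $\overline{\alpha_l}(m,j)$ be the least
nonnegative residues modulo $\nu_j$ of $l+t_j\frac{m-2}2$ and $l-t_j\frac{m-2}2$.
Put
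\[
c_l(m,j):=\nu_j-1-\alpha_l(m,j)-\overline{\alpha_l}(m,j),
\qquad\text{so that}\qquad\sum_{l=0}^{\nu_j-1}c_l(m,j)=0 .
\]
Let $\psi=\Gamma'/\Gamma$, and let
$\Gamma_2(s)=\exp\bigl(\partial_w|_{w=0}\sum_{a,b\ge0}(a+b+s)^{-w}\bigr)$ be the
double Gamma function. We use the classical formulas of Gauss and Barnes
(cf.\ \cite{Ba})
\begin{equation}\label{eq:gauss}
\int_0^\infty\frac{e^{-xu}-e^{-yu}}{1-e^{-u}}\,du=\psi(y)-\psi(x),\qquad
\frac{\Gamma_2'}{\Gamma_2}(s)=s-\frac12-(s-1)\psi(s),
\end{equation}
the first for $\RE x,\RE y>0$.

\begin{definition}[Completed zeta function]\label{def:hat}
Let $\zeta_\ve(s)=(1-\ve^{-2s})^{-1}$. For $\RE(s)>1$ put
\begin{align*}
Z_{\mathrm{id}}(s)&:=\bigl(\Gamma_2(s)\Gamma_2(s+1)\bigr)^{2\zeta_K(-1)},\\
Z_{\mathrm{ell}}(s;m)&:=\prod_{j=1}^N\prod_{l=0}^{\nu_j-1}
\Gamma\Bigl(\frac{s+l}{\nu_j}\Bigr)^{c_l(m,j)/\nu_j},\\
Z_{\mathrm{cusp}}(s;m)&:=\begin{cases}
\ve^{-2s}\zeta_\ve(s)^2&(m=2),\\
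\zeta_\ve(s+\frac m2-1)\,\zeta_\ve(s+\frac m2-2)^{-1}&(m\ge4),
\end{cases}
\end{align*}
where the powers are positive for real $s$. Put
\[
\hat Z_K(s;m):=Z_K(s;m)\,Z_{\mathrm{id}}(s)\,Z_{\mathrm{ell}}(s;m)\,
Z_{\mathrm{cusp}}(s;m).
\]
\end{definition}

In the notation of \cite{G1}, $Z_{\mathrm{cusp}}$ is
$Z_{\mathrm{par/sct}}Z_{\mathrm{hyp2/sct}}$. By Lemma \ref{lem:test}(1), the products
\[
\cD_m(s):=\bigl(s(s-1)\bigr)^{-\delta_{m,2}}
\prod_j\Bigl(1+\frac{s(s-1)}{\lambda_j(m)}\Bigr)e^{-s(s-1)/\lambda_j(m)}
\qquad(m\ge2)
\]
are meromorphic on $\C$. We also put $\cD_0:=1/\cD_2$. A version of the next formula
with regularized determinants is in \cite{G2}.

\begin{theorem}\label{th:fe}
For every even $m\ge2$ there are constants $a_m,b_m$ such that
\begin{equation}\label{eq:product}
\hat Z_K(s;m)=e^{a_m+b_ms(s-1)}\,\frac{\cD_m(s)}{\cD_{m-2}(s)} .
\end{equation}
In particular, $\hat Z_K(s;m)$ is meromorphic on $\C$ and
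$\hat Z_K(s;m)=\hat Z_K(1-s;m)$.
\end{theorem}

\begin{proof}
For $\RE(s)>1$ take
\[
g(u)=\frac{e^{-(s-1/2)|u|}}{2s-1}-\frac{e^{-3|u|/2}}3,\qquad
h(r)=\frac1{r^2+(s-\frac12)^2}-\frac1{r^2+\frac94}.
\]
The jumps of the first derivatives at $u=0$ cancel, so $\|g\|<\infty$. For a
function $F$ write
\[
\langle F\rangle:=\frac1{2s-1}\frac{F'}F(s)-\frac13\frac{F'}F(2).
\]
Let $\cL_m$ denote the identity \eqref{eq:tf} for this $g$, and put
$\cL_0:=-\cL_2$. We evaluate $\cL_m-\cL_{m-2}$ term by term. For every $m\ge2$, the
coefficient of the integral in this difference is $\zeta_K(-1)$, and the coefficient
of $O_\gamma(g)$ is $-\cos((m-2)\omega(\gamma))$.

\smallskip\noindent
$\bullet$ Spectral side. Since $\rho_j^2+(s-\frac12)^2=\lambda_j+s(s-1)$, it is
$\langle\cD_m/\cD_{m-2}\rangle$.

\smallskip\noindent
$\bullet$ Identity term. By \eqref{eq:id}, which extends to our $g$ by continuity,
and by \eqref{eq:gauss}, it is $2\zeta_K(-1)(\psi(2)-\psi(s))$. This equals
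$\langle Z_{\mathrm{id}}\rangle$, because
\begin{equation}\label{eq:Zid}
\frac{Z_{\mathrm{id}}'}{Z_{\mathrm{id}}}(s)=2\zeta_K(-1)(2s-1)(1-\psi(s)).
\end{equation}

\smallskip\noindent
$\bullet$ Hyperbolic-elliptic terms. Using the symmetry $\gamma\mapsto\gamma^{-1}$,
replace the cosine by $e^{i(m-2)\omega(\gamma)}$. By \eqref{eq:hyp} the sum is then
$\langle Z_K(\,\cdot\,;m)\rangle$, because
\[
\frac{Z_K'}{Z_K}(s;m)=-\sum_p\sum_{n\ge1}
\frac{\log N(p)}{1-N(p)^{-n}}\,e^{in(m-2)\omega(p)}N(p)^{-ns}.
\]

\smallskip\noindent
$\bullet$ Elliptic terms. Fix $j$, and write $\nu=\nu_j$, $b=t_j(m-2)/2$ and
$c_l=c_l(m,j)$. For $\theta=\pi n/\nu$ and $u>0$, summing geometric series gives
\[
\frac{\cosh(u/2)}{\cosh u-\cos2\theta}
=\sum_{l=0}^\infty\frac{\sin((2l+1)\theta)}{\sin\theta}\,e^{-(l+1/2)u}
=\sum_{l=0}^{\nu-1}\frac{e^{-(l+1/2)u}}{1-e^{-\nu u}}\sum_{|a|\le l}e^{2ia\theta}.
\]
By the orthogonality of characters,
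\[
\sum_{n=1}^{\nu-1}\cos\frac{2\pi nb}\nu\sum_{|a|\le l}e^{2\pi ian/\nu}
=\nu\Bigl(\Bigl\lfloor\frac{l+b}\nu\Bigr\rfloor
+\Bigl\lfloor\frac{l-b}\nu\Bigr\rfloor+1\Bigr)-(2l+1)=c_l,
\]
where the large bracket counts the integers $a\equiv b\pmod\nu$ with $|a|\le l$.
Since $\sum_lc_l=0$, formula \eqref{eq:gauss} gives
\[
-\frac1\nu\int_0^\infty\sum_{l=0}^{\nu-1}c_l\,\frac{e^{-(s+l)u}}{1-e^{-\nu u}}\,du
=\sum_{l=0}^{\nu-1}\frac{c_l}{\nu^2}\,\psi\Bigl(\frac{s+l}\nu\Bigr).
\]
By \eqref{eq:ell}, the elliptic terms therefore add up to
$\langle Z_{\mathrm{ell}}(\,\cdot\,;m)\rangle$.

\smallskip\noindent
$\bullet$ Cusp terms. For even $q\ge2$,
\[
-\frac\ell2\sum_{n\in\Z}e^{-(s-1/2)|n|\ell}\,\ve^{-(q-1)|n|}
=\frac d{ds}\log\Bigl(\ve^{-s}\zeta_\ve\Bigl(s+\frac q2-1\Bigr)\Bigr).
\]
So these terms give $\langle Z_{\mathrm{cusp}}(\,\cdot\,;m)\rangle$.

\smallskip
Altogether $\langle\hat Z_K(\,\cdot\,;m)\rangle=\langle\cD_m/\cD_{m-2}\rangle$. The
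two logarithmic derivatives thus differ by a constant multiple of $2s-1$, and
integration gives \eqref{eq:product}. Its right side depends only on $s(s-1)$.
\end{proof}

\subsection{Analytic continuation, zeros and poles}

For an integer $k\ge0$ let $l_j$ be its least nonnegative residue modulo $\nu_j$,
and put
\begin{align*}
\beta_{k,j}(m)&:=\frac{\alpha_{l_j}(m,j)+\overline{\alpha_{l_j}}(m,j)-2l_j}{\nu_j}
\in\Z,\\
n_k(m)&:=(2k+1)E(X_K)+2\sum_{j=1}^N\Bigl\lfloor\frac k{\nu_j}\Bigr\rfloor-2kN
-\sum_{j=1}^N\beta_{k,j}(m)\in\Z .
\end{align*}
Note that $\beta_{k,j}(2)=0$ and $n_0(2)=E(X_K)$.

\begin{theorem}\label{th:divisor}
For every even $m\ge2$, the function $Z_K(s;m)$ continues meromorphically to $\C$.
Its divisor is the sum of the following contributions; orders add when points
coincide.
\begin{enumerate}
\item For all $m$: order $n_k(m)$ at $s=-k$, for $k=0,1,2,\dots$.
\item For $m\ge4$: simple zeros at $\frac12\pm i\rho_j(m)$ and simple poles at
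$\frac12\pm i\rho_j(m-2)$, for each $j$; simple zeros at
$1-\frac m2+\frac{\pi ik}{\log\ve}$ and simple poles at
$2-\frac m2+\frac{\pi ik}{\log\ve}$, for each $k\in\Z$.
\item For $m=4$, in addition: simple zeros at $s=0$ and $s=1$.
\item For $m=2$: double zeros at $\frac12\pm i\rho_j(2)$ for each $j$; double zeros
at $\frac{\pi ik}{\log\ve}$ for each integer $k\ne0$; and a double pole at $s=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:Zid}, the logarithmic derivative of $Z_{\mathrm{id}}Z_{\mathrm{ell}}$ is
meromorphic on $\C$, with at most simple poles at the points $s=-k$ and no others.
Its residue at $-k$ is
\[
-2\zeta_K(-1)(2k+1)-\sum_{j=1}^N\frac{c_{l_j}(m,j)}{\nu_j}=-n_k(m),
\]
by \eqref{eq:vol}. These residues are integers. Hence
$Z_{\mathrm{id}}Z_{\mathrm{ell}}$ continues to a meromorphic function with order
$-n_k(m)$ at $-k$ and no other zeros or poles. Now solve \eqref{eq:product} for
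$Z_K(s;m)$ and read off the divisor. For $m=2$, the double pole of $\cD_2^2$ at
$s=0$ cancels the double zero of $1/Z_{\mathrm{cusp}}$ there.
\end{proof}

\begin{remark}
In \cite[Theorem 6.5]{G1} the spectral zeros of $Z_K(s;2)$ are listed as two
families, one from $\Ker\Lambda_2$ and one from $\Ker K_{-2}$. Complex conjugation
exchanges these spaces and commutes with $\Delta_0^{(1)}$. So the two families
coincide, and together they are the double zeros in (4).

In the arXiv version of \cite{G1}, the term $-2kN$ of $n_k(m)$ is missing from the
statement of Theorem 5.3. It is present in the proof of that theorem and in
Theorem 6.5.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Ruelle type zeta function and Weyl's law}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{corollary}
The product $R_K(s)=\prod_p(1-N(p)^{-s})^{-1}$ continues meromorphically to $\C$.
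It has a double pole at $s=1$, and no other zero or pole in $\RE(s)\ge1$.
\end{corollary}

\begin{proof}
We have $R_K(s)=Z_K(s;2)/Z_K(s+1;2)$. Apply Theorem \ref{th:divisor}, and recall
that $\lambda_j(2)>0$.
\end{proof}

\begin{theorem}\label{th:weyl}
For every even $m\ge2$,
\[
\#\{j\mid\lambda_j(m)\le T\}\sim\frac{m-1}2\,\zeta_K(-1)\,T
=(m-1)\frac{\vol(X_K)}{16\pi^2}\,T\qquad(T\to\infty).
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:test} we may take $h(r)=e^{-tr^2}$ and
$g(u)=(4\pi t)^{-1/2}e^{-u^2/4t}$ in \eqref{eq:tf}. As $t\to+0$, the identity term is
asymptotic to $\frac{m-1}2\zeta_K(-1)\,t^{-1}$. The other terms on the right are
$O(t^{-1/2})$, since $0\le g(u)\le t^{-1/2}e^{-u^2/4}$ for $t\le1$. Hence
$\sum_je^{-t\lambda_j(m)}\sim\frac{m-1}2\zeta_K(-1)\,t^{-1}$, and Karamata's
Tauberian theorem gives the result.
\end{proof}

The further applications in \cite[\S6]{G1} are the functional equation of $R_K(s)$,
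the prime geodesic theorem and the average of class numbers. They are deduced there
from the results proved above, and we do not repeat those deductions.

\end{document}
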